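\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\newtheorem*{theo}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sln}{\mathfrak{sl}(n,\mathbb{C})}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\de}{\partial}

\begin{document}

\title[Theta series and obstructed irregular surfaces]{Theta series of commuting matrices and obstructed irregular surfaces}
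\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By evaluating theta series at commuting matrices, we write down all small
deformations of certain complete intersections in $A\times\PP^{n-1}$, where $A$
is an abelian variety. This gives a short proof of Manetti's theorem that their
Kuranishi spaces are commuting varieties, up to smooth factors.

Mathematics Subject Classification (2020): 14D15, 32G05, 14K25.
\end{abstract}

\maketitle

\section*{Introduction}

Two germs of complex spaces have the same \emph{singularity type} if they are
linked by a chain of smooth morphisms, going in either direction. For a compact
complex manifold $S$, let $\Def(S)$ be the base of its Kuranishi family.

The first manifolds with singular $\Def(S)$, found by Kodaira and Spencer
\cite{KS}, were products of a torus and a projective space. Much later Vakil
\cite{Vakil} realized all singularity types defined over $\Z$ by regular
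surfaces. Manetti \cite{Man,Man2} then obtained obstructed irregular surfaces
with ample canonical bundle, by showing that the singularity of Kodaira and
Spencer is inherited by complete intersections. Here we give a shorter and more
elementary proof of his theorem. It rests on the observation that the
deformations in question have explicit equations.

\medskip
\textbf{Example.} Let $A$ be an abelian surface. A smooth ample surface in
$A\times\PP^1$ has an equation $\sum_{r=0}^d\vartheta_r(z)\,x_1^rx_2^{d-r}=0$,
where the $\vartheta_r$ are theta functions. For small $c\in\C^2$, the equation
\[ \sum_{r=0}^d\vartheta_r\bigl(z+(2r-d)c\bigr)\,x_1^rx_2^{d-r}=0 \]
defines a deformation of it inside a flat $\PP^1$-bundle over $A$. In effect we
have translated $z_j$ by the matrix $\diag(c_j,-c_j)$, acting on binary forms.
\medskip

The same translation makes sense for any commuting matrices, and it leads to the
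following result (see Theorem \ref{thm.main} for an effective version).

\begin{theo}[Manetti]
Fix an abelian variety $A$ of dimension $q$, a sufficiently ample divisor $D$ on
$A\times\PP^{n-1}$ and an integer $0\le m\le q+n-3$. If $S$ is cut out by $m$
generic hypersurfaces in the homology class of $D$, then the singularity type of
$\Def(S)$ is that of the vertex of the commuting variety
\[ C(q,\sln)=\{(a_1,\ldots,a_q)\in\sln^{\oplus q}\mid [a_j,a_k]=0
\text{ for all } j,k\}. \]
\end{theo}

The proof in \cite{Man} passes through the deformation functors of
$X=A\times\PP^{n-1}$, of $X$ with one line bundle, of $X$ with $m$ line bundles
and of $X$ with $m$ divisors. It uses the Schlessinger--Stasheff theorem on
differential graded Lie algebras, the Lie algebra governing a manifold with a line
bundle, Deligne's base change theorem, and a costability theorem of Horikawa type.

We need none of these: the only general theorem of deformation theory used here is
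Kuranishi's, applied once, to $S$. The proof has two parts. In the first, formula
\eqref{equ.theta} gives a deformation of $S$ over the product of $C(q,\sln)$ with
a smooth germ. In the second we compute its Kodaira--Spencer map, and find that it
is surjective and that the bracket on $H^1(T_S)$ detects the commutators
$[a_j,a_k]$. By Nakayama's lemma there is then no room for further obstructions.

Several ingredients are not new. Lemma \ref{lem.koszul} is in substance the Koszul
computation of \cite[Theorem 6.1 and Lemma 7.1]{Man}, and we prove it in full. The
bracket on $H^1(T_X)$, and the study of hypersurfaces through explicit families,
go back to \cite{KS}; flat projective bundles appear as deformations of $X$ in
\cite[Section 4]{Man}. Vector valued theta functions are classical, see e.g.\
\cite{Mat}, and so is identity \eqref{equ.delta}. We regard Lemma \ref{lem.cone}
as folklore; for another comparison of the primary obstruction with an explicit
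family see \cite{JS}. What this note adds is the family \eqref{equ.theta} and the
direct proof that it is complete.

\section{Notation and standard facts}

Complex spaces are not assumed to be reduced. In particular $C=C(q,\sln)$ is
defined by the ideal generated by the entries of the matrices $[a_j,a_k]$.
We write:
\begin{itemize}
\item $\PP=\PP^{n-1}$ and $X=A\times\PP$, with $A$ an abelian variety of
dimension $q$.
\item $\ee(w)=\exp(2\pi\sqrt{-1}\,w)$ and $y\cdot z=\sum_{j=1}^q y_jz_j$; the
latter also when $z$ is a $q$-tuple of matrices.
\item $\hat a$ for the vector field on $\PP$ with flow $x\mapsto\exp(ta)x$. The
map $a\mapsto\hat a$ is a linear isomorphism $\sln\to H^0(T_\PP)$ which changes
the sign of the bracket.
\end{itemize}

\begin{theorem}[Kuranishi \cite{Kur}, see also \cite{Dou,Cat}]\label{thm.kuranishi}
Let $S$ be a compact complex manifold. Then $\Def(S)=\kappa^{-1}(0)$ for a germ of
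holomorphic map $\kappa\colon (H^1(T_S),0)\to H^2(T_S)$ of the form
\[ \kappa(\theta)=[\theta,\theta]+\text{terms of order}\ge 3. \]
Every deformation of $S$ over a germ of complex space $B$ is induced by a
classifying morphism $B\to\Def(S)$, whose differential is the Kodaira--Spencer map.
\end{theorem}

In \v{C}ech cohomology, $[\theta,\theta]$ is the class of
$[\theta_{\alpha\beta},\theta_{\beta\gamma}]$. Besides the K\"unneth formula and
Kodaira vanishing, we use the following textbook facts: see \cite{BL} or
\cite[Chapter 2, \S6]{GH} for the first two, and Bott's formula
\cite[Chapter I, \S1.1]{OSS} for the third.
\begin{enumerate}
\item[(F1)] $H^*(\Oh_A)$ is the exterior algebra of $H^1(\Oh_A)$. If
$A=\C^q/\Gamma$, then $H^1(\Oh_A)$ is the quotient of $H^1(A,\C)=\Hom(\Gamma,\C)$
by the $\C$-linear forms. A nontrivial element of $\Pic^0(A)$ has no cohomology.

\item[(F2)] Given an ample class, we can write $A=\C^q/(\Delta\Z^q+\tau_0\Z^q)$
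so that each line bundle of this class has, for some $b\in\C^q$, the factor of
automorphy $\ee(-\frac12\, l\cdot\tau_0l-l\cdot(z+b))$ at the period
$\Delta h+\tau_0l$. Here $\Delta$ is diagonal with positive integer diagonal
entries, and $\tau_0$ is symmetric with positive definite imaginary part.

\item[(F3)] $H^p(\Oh_\PP)=H^p(T_\PP)=0$ for $p>0$. If $p\le n-2$ and $t\ge2$, then
$H^p(T_\PP(-t))=0$ unless $(p,t)=(n-2,n)$.
\end{enumerate}

\section{Deformations over quadratic cones}

\begin{lemma}\label{lem.cone}
Let $Q\colon V\to W$ be a homogeneous quadratic map of finite dimensional vector
spaces, and let $B$ be the germ of $Q^{-1}(0)$ at $0$. Consider a deformation of a
compact complex manifold $S$ over $B$, with Kodaira--Spencer map
$\rho\colon V=T_0B\to H^1(T_S)$. Suppose that:
\begin{enumerate}
\item $\rho$ is surjective.
\item There is a linear map $\lambda\colon H^2(T_S)\to W$ such that
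$\lambda[\rho(v),\rho(v)]=Q(v)$ for all $v\in V$.
\end{enumerate}
Then the classifying morphism $B\to\Def(S)$ is smooth.
\end{lemma}

\begin{proof}
Extend the classifying morphism to a holomorphic germ
$\Phi\colon(V,0)\to(H^1(T_S),0)$. Its differential is $\rho$, so it is a
submersion, and it is enough to show that $B=\Phi^{-1}(\Def(S))$.

Let $I$ and $J$ be the ideals of the local ring $(\Oh_{V,0},\mm)$ generated by the
components of $Q$ and of $\kappa\circ\Phi$ respectively. Since $\Phi$ maps $B$ to
$\Def(S)$, we have $J\subset I$. By (2), the components of
$Q-\lambda\circ\kappa\circ\Phi$ then lie in $I\cap\mm^3$, which equals $\mm I$
because $I$ is generated by quadratic forms. Hence $I=J+\mm I$, and $I=J$ by
Nakayama's lemma.
\end{proof}

\section{Cohomology of complete intersections}

From now on $S\subset X$ is the common zero locus of sections $s_i\in H^0(L_i)$,
$i=1,\ldots,m$, whose differentials are independent at each point of $S$. We assume:
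\begin{enumerate}
\item[(H1)] $L_i=M_i\boxtimes\Oh(d)$, where the $M_i$ are pairwise nonisomorphic
ample line bundles on $A$ with the same first Chern class.
\item[(H2)] $d\ge 2$ and $0\le m\le q+n-3$; moreover $md\ne n$ if $m=q+n-3$.
\end{enumerate}
Let $\sI\subset\Oh_X$ be the ideal sheaf of $S$.

\begin{lemma}\label{lem.koszul}
The restriction map and the multiplication maps
\[ H^p(T_X)\to H^p(T_X|_S),\qquad s_i\colon H^p(\Oh_X)\to H^p(\sI\otimes L_i) \]
are surjective for $p=1$ and injective for $p=2$.
\end{lemma}

\begin{proof}
It suffices to show that $H^2(\sI\otimes T_X)=0$ and
$H^1((\sI\otimes L_i)/\Oh_Xs_i)=0$. We use the Koszul resolution
\[ 0\to K_m\to\cdots\to K_1\to\sI\to0,\qquad
K_r=\textstyle\bigwedge^r(L_1^{-1}\oplus\cdots\oplus L_m^{-1}). \]

The first group vanishes if $H^{r+1}(K_r\otimes T_X)=0$ for $1\le r\le m$. Now
$K_r\otimes T_X$ is a sum of bundles $M\boxtimes\Oh(-rd)$ and
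$M\boxtimes T_\PP(-rd)$ with $M^{-1}$ ample. Kodaira vanishing applies to the
former, since $r+1<\dim X$. For the latter,
\[ H^{r+1}(M\boxtimes T_\PP(-rd))=H^q(M)\otimes H^{r+1-q}(T_\PP(-rd))=0 \]
by (F3) and (H2), since $r+1-q\le n-2$, with equality only if $r=m=q+n-3$.

The sheaf $(\sI\otimes L_i)/\Oh_Xs_i$ is resolved by $K_\bullet\otimes L_i$, with
the summand $\Oh_X$ of $K_1\otimes L_i$ factored out. So the second group vanishes
if $H^1(L_j^{-1}\otimes L_i)=0$ for $j\ne i$ and $H^r(K_r\otimes L_i)=0$ for
$2\le r\le m$. These follow from (H1), by (F1) and by Kodaira vanishing
respectively.
\end{proof}

\section{Theta series of commuting matrices}

Write $A$ as in (F2), for the class of the $M_i$ (for any ample class if $m=0$).
Let $F$ be the finite dimensional space of families $f=(f_\nu)$ of forms of degree
$d$ on $\C^n$, indexed by $\nu\in\Delta^{-1}\Z^q$ and depending only on $\nu$
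modulo $\Z^q$. Given a symmetric matrix $\tau$ near $\tau_0$ and
$a\in\sln^{\oplus q}$, $b\in\C^q$, $f\in F$, define a function of
$(z,x)\in\C^q\times\C^n$ by
\begin{equation}\label{equ.theta}
\vartheta[\tau,a,b,f](z,x)=\sum_{\nu\in\Delta^{-1}\Z^q}
\ee\bigl(\tfrac12\,\nu\cdot\tau\nu+\nu\cdot(z+b)\bigr)\,
f_\nu\bigl(\exp(\nu\cdot a)\,x\bigr).
\end{equation}
Locally uniformly, the terms are $O(\exp(-c_1|\nu|^2+c_2|\nu|))$ with $c_1>0$, so
the sum is holomorphic in all the variables.

On $C$ we have $\exp(\nu\cdot a)\exp(l\cdot a)=\exp((\nu+l)\cdot a)$. Shifting the
index of summation by $l$, we get for $a\in C$ and $h,l\in\Z^q$
\begin{equation}\label{equ.functional}
\vartheta\bigl(z+\Delta h+\tau l,\ \exp(l\cdot a)\,x\bigr)=
\ee\bigl(-\tfrac12\,l\cdot\tau l-l\cdot(z+b)\bigr)\,\vartheta(z,x).
\end{equation}
Both identities hold modulo the ideal of $C$, and not just at its points, because
a coherent ideal sheaf is closed under locally uniform limits
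\cite[Chapter II, \S D]{GR}.

Let $b^i_0\in\C^q$ correspond to $M_i$ in (F2). The sections of $L_i$ are the
holomorphic functions, homogeneous of degree $d$ in $x$, which satisfy
\eqref{equ.functional} with $(\tau,a,b)=(\tau_0,0,b_0^i)$. By Fourier expansion in
$z$, they are exactly the series $\vartheta[\tau_0,0,b_0^i,f]$ with $f\in F$. In
particular $s_i=\vartheta[\tau_0,0,b_0^i,f_0^i]$ for some $f^i_0$.

Let $V$ be the vector space of tuples $(\tau,a,(b^i,f^i)_{1\le i\le m})$, where
$a\in\sln^{\oplus q}$, $b^i\in\C^q$, $f^i\in F$, and $\tau$ is a $q\times q$
matrix, symmetric if $m>0$ and arbitrary if $m=0$. Let $B$ be the germ of the
subspace $\{a\in C\}\subset V$ at the point $(\tau_0,0,(b^i_0,f^i_0))$. Thus $B$
is the product of $(C,0)$ and a smooth germ. Define $\sX\to B$ as the quotient of
$\C^q\times\PP\times B$ by the free and properly discontinuous action
\[ (z,x)\mapsto\bigl(z+\Delta h+\tau l,\ \exp(l\cdot a)\,x\bigr),
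\qquad (h,l)\in\Z^q\times\Z^q. \]
It is a deformation of $X$. By \eqref{equ.functional}, the equations
\[ \vartheta[\tau,a,b^i,f^i](z,x)=0,\qquad i=1,\ldots,m, \]
define a closed subspace $\sS\subset\sX$. The morphism $\sS\to B$ is proper with
central fibre $S$, and it is smooth because the $ds_i$ are independent along $S$.
So it is a deformation of $S$. Let $\rho\colon V\to H^1(T_S)$ be its
Kodaira--Spencer map.

\section{The Kodaira--Spencer map}

Cover $X$ by small coordinate balls $U_\alpha$, and lift the projection to $A$ to
maps $z_\alpha\colon U_\alpha\to\C^q$. On the overlaps
$z_\alpha=z_\beta+\Delta h_{\alpha\beta}+\tau_0l_{\alpha\beta}$, with
$h_{\alpha\beta},l_{\alpha\beta}$ locally constant. Let $u_j\in H^1(\Oh_X)$ be the
class of the $j$-th component $l^j_{\alpha\beta}$. No nonzero $\C$-linear form
vanishes on $\Delta\Z^q$, so (F1), (F3) and the K\"unneth formula give
\begin{equation}\label{equ.kunneth}
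H^*(\Oh_X)=\textstyle\bigwedge^*\langle u_1,\ldots,u_q\rangle,\qquad
H^*(T_X)=H^*(\Oh_X)\otimes H^0(T_X),
\end{equation}
with $u_1,\ldots,u_q$ linearly independent. Moreover
$H^0(T_X)=\langle\de_1,\ldots,\de_q\rangle\oplus H^0(T_\PP)$, where
$\de_j=\de/\de z_j$.

The map $ds=(ds_1,\ldots,ds_m)$ identifies the normal bundle of $S$ with
$N=\bigoplus_iL_i|_S$, and we have the exact sequence
\begin{equation}\label{equ.normal}
H^0(N)\xrightarrow{\ c\ }H^1(T_S)\xrightarrow{\ \iota\ }H^1(T_X|_S)
\xrightarrow{\ ds\ }H^1(N).
\end{equation}
We also write $\iota$ for the map $H^2(T_S)\to H^2(T_X|_S)$.

\begin{lemma}\label{lem.ks}
For a tangent vector $v=(\dot\tau,a,(\dot b^i,\dot f^i))\in V$, put
\[ \xi_j=\sum_k\dot\tau_{kj}\de_k+\hat a_j,\qquad
\eta=\sum_ju_j\otimes\xi_j\in H^1(T_X). \]
\begin{enumerate}
\item We have $\iota\rho(v)=\eta|_S$ and $\iota[\rho(v),\rho(v)]=[\eta,\eta]|_S$.
\item If $\dot\tau=0$ and $a=0$, then $\rho(v)=-c(\dot s_1,\ldots,\dot s_m)$, where
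\[ \dot s_i=\sum_j\dot b^i_j\,ds_i(\de_j)+\vartheta[\tau_0,0,b^i_0,\dot f^i]\big|_S. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict $\sS\subset\sX$ to first order in the direction $v$, over
$\C[\epsilon]$ with $\epsilon^2=0$. By construction $\sX$ is then obtained by
gluing the charts $U_\alpha\times\Spec\C[\epsilon]$ with the maps
$\id+\epsilon\eta_{\alpha\beta}$, where
$\eta_{\alpha\beta}=\sum_jl^j_{\alpha\beta}\xi_j$. In the chart $\alpha$ the
equations of $\sS$ take the form $s_i+\epsilon\dot s_{i\alpha}=0$.

Choose a holomorphic vector field $w_\alpha$ on $U_\alpha$ such that
$ds_i(w_\alpha)=\dot s_{i\alpha}$ on $S\cap U_\alpha$ for all $i$. The change of
chart $\id+\epsilon w_\alpha$ carries $\sS$ to
$(S\cap U_\alpha)\times\Spec\C[\epsilon]$, and replaces $\eta_{\alpha\beta}$ by
\[ \zeta_{\alpha\beta}=\eta_{\alpha\beta}+w_\alpha-w_\beta. \]
Hence the fields $\zeta_{\alpha\beta}$ are tangent to $S$, and they represent
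$\eta$ on $X$ and $\rho(v)$ on $S$. This proves (1), because restriction of fields
tangent to $S$ preserves brackets. In case (2) we have $\eta_{\alpha\beta}=0$ and,
by \eqref{equ.theta}, $\dot s_{i\alpha}|_S=\dot s_i$. Then $w_\beta-w_\alpha$
represents $c(\dot s_1,\ldots,\dot s_m)$ by the definition of $c$.
\end{proof}

\begin{proposition}\label{prop.onto}
The map $\rho$ is surjective.
\end{proposition}

\begin{proof}
Let $\delta\colon H^p(L_i|_S)\to H^{p+1}(\sI\otimes L_i)$ be the connecting map.
Over $U_\alpha$, the section $ds_i(\de_j)$ of $L_i|_S$ extends to the section
$\sigma_\alpha$ of $L_i$ given by $(\de_js_i)(z_\alpha,x)$. Differentiating
\eqref{equ.functional} with respect to $z_j$ gives
$\sigma_\beta-\sigma_\alpha=2\pi\sqrt{-1}\,l^j_{\alpha\beta}s_i$, that is,
\begin{equation}\label{equ.delta}
\delta\bigl(ds_i(\de_j)\bigr)=2\pi\sqrt{-1}\;u_js_i.
\end{equation}
By Lemma \ref{lem.koszul} these classes span $H^1(\sI\otimes L_i)$. So
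$H^0(L_i|_S)$ is spanned by the $ds_i(\de_j)$ and the image of $H^0(L_i)$. By
Lemma \ref{lem.ks}(2), the image of $\rho$ contains $c(H^0(N))=\ker\iota$.

Now take any $\theta\in H^1(T_S)$. By Lemma \ref{lem.koszul} and
\eqref{equ.kunneth},
\[ \iota\theta=\sum_ju_j\otimes\Bigl(\sum_kt_{kj}\de_k+\hat a_j\Bigr)\Big|_S \]
for some matrix $t$ and some $a\in\sln^{\oplus q}$. By Lemma \ref{lem.ks}(1),
after subtracting from $\theta$ an element of $\rho(V)$ we may assume that $a=0$,
that $t$ is skew-symmetric, and that $t=0$ if $m=0$. If $m>0$, the exactness of
\eqref{equ.normal} gives
\[ \sum_{j,k}t_{kj}\,u_j\,ds_1(\de_k)=0\quad\text{in }H^1(L_1|_S). \]
Apply $\delta$, which anticommutes with the cup product by $u_j$. By
\eqref{equ.delta} we get $(\sum t_{kj}u_ju_k)s_1=0$ in $H^2(\sI\otimes L_1)$, and
so $\sum t_{kj}u_ju_k=0$ by Lemma \ref{lem.koszul}. As $t$ is skew-symmetric, it
is zero. Thus in all cases $\theta\in\ker\iota\subset\rho(V)$.
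\end{proof}

\section{Obstructed complete intersections}

\begin{theorem}\label{thm.main}
Let $S\subset A\times\PP^{n-1}$ be a smooth complete intersection satisfying
{\rm(H1)} and {\rm(H2)}. Then the classifying morphism $B\to\Def(S)$ of the family
$\sS$ is smooth. In particular $\Def(S)$ and $(C(q,\sln),0)$ have the same
singularity type.
\end{theorem}

\begin{proof}
Translate the base point of $B$ to the origin of $V$. Then $B$ is defined by the
quadratic map
\[ Q\colon V\to W=\bigoplus_{j<k}\sln,\qquad Q(v)=([a_j,a_k])_{j<k}. \]
By \eqref{equ.kunneth} and Lemma \ref{lem.koszul}, the linear map
\[ \mu\colon W\to H^2(T_X|_S),\qquad
\mu\bigl((y_{jk})\bigr)=-2\sum_{j<k}u_ju_k\otimes\hat y_{jk}\Big|_S, \]
is injective; let $\mu'$ be a left inverse. The fields $\de_k$ are central in
$H^0(T_X)$ and the cocycles $l^j_{\alpha\beta}$ are locally constant, so Lemma
\ref{lem.ks}(1) gives
\[ \iota[\rho(v),\rho(v)]=\sum_{j,k}u_ju_k\otimes[\hat a_j,\hat a_k]\Big|_S
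=\mu(Q(v)). \]
Together with Proposition \ref{prop.onto}, this shows that Lemma \ref{lem.cone}
applies with $\lambda=\mu'\circ\iota$. Finally, the projection $B\to(C,0)$ is
smooth by construction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Write $\Oh(D)=M\boxtimes\Oh(d)$. It is enough that $D$ be very ample with $d>n$,
and then (H2) holds. The hypersurfaces homologous to $D$ are the members of the
systems $|M'\boxtimes\Oh(d)|$ with $M'\in M\otimes\Pic^0(A)$. These systems are
translates of $|D|$, hence very ample. So $m$ generic such hypersurfaces meet
transversally by Bertini's theorem, and their line bundles are pairwise
nonisomorphic, which is (H1). (If $A$ is a point the line bundles coincide. This
is harmless, since their distinctness was used only to get
$H^1(L_j^{-1}\otimes L_i)=0$.)
\end{proof}

The hypotheses of the effective statements \cite[Proposition 7.3 and Theorem
7.6]{Man} also imply (H1) and (H2). Their remaining assertions are contained in
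the next corollary.

\begin{corollary}
Let $S$ be as in Theorem \ref{thm.main}. If $m>0$, all small deformations of $S$
are projective. The germ $\Def(S)$ is singular if $q,n\ge2$, and reducible if
$q,n\ge4$.
\end{corollary}

\begin{proof}
Since $B\to\Def(S)$ is smooth, every small deformation of $S$ is a fibre of $\sS$.
For $m>0$ the factor in \eqref{equ.functional}, with $b=b^1$, extends $L_1$ to a
line bundle on $\sX$, which is ample on the nearby fibres. For $q,n\ge2$ the ideal
of $C$ is nonzero and generated by quadrics, so $C$ is singular at $0$.

The reducibility of $C$ for $q,n\ge4$ is classical \cite{Ger,Gur}, and we recall
the argument. The tuples which generate a unital algebra of dimension $\le n$ form
a Zariski closed subset of $C$. It contains the nonempty open set where $a_1$ has
distinct eigenvalues. It does not contain the traceless part of the tuple
\[ \bigl(E_{13}+\diag(0,0,0,0,1,\ldots,n-4),\ E_{14},\ E_{23},\ E_{24},\
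0,\ldots,0\bigr), \]
where the $E_{jk}$ are matrix units, since this generates an algebra of dimension
$n+1$. Hence the cone $C$ is reducible, and so is its germ at the vertex.
\end{proof}

\end{document}
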